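\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
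\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Exp}{Exp}

\title{Heat Kernel Asymptotics and the $H^1$ Path Integral to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ludewig showed that the formal stationary phase expansion of the path integral over the finite energy paths in a compact Riemannian manifold, formed with the $H^1$ metric, has the same leading term as the heat kernel of the corresponding Laplace type operator $L$. We show that all higher terms exist once traces are taken in Freed's two-step sense, and we identify them. The series is, to all orders and also at the cut locus, the heat kernel expansion of $L+\frac14\scal$. In particular, it is in general not that of $L$. We also give an exact version, valid for all times and all pairs of points: the divergence theorem for the $H^1$ metric singles out one measure on paths, and this measure represents the heat kernel of $L+\frac14\scal$.
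\end{abstract}

\section{Introduction and Main Results}

The heat kernel of a Riemannian manifold is one of the simplest quantities that physicists write as an integral over a curved space of infinite dimension. The volume measure in this integral does not exist. The Riemannian metric from which it is supposed to come does exist, however, and the method of stationary phase only needs the metric. This led Ludewig \cite{Lud18} to the following test.
\begin{quote}
\textbf{Q:} \emph{If one applies the finite-dimensional stationary phase formulas to the Riemannian manifold of paths, does one recover the short-time expansion of the heat kernel?}
\end{quote}
He proved that the lowest order terms agree and left the higher ones open. Here we settle the question at every order for the $H^1$ metric. The formal series is a heat kernel expansion, but the operator is shifted by one quarter of the scalar curvature.

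\medskip

\textbf{The setup.} Let $M$ be a closed connected Riemannian manifold of dimension $n$. Let $H_x$ be the Hilbert manifold of finite energy paths $\gamma:[0,1]\to M$ starting at $x$, and let $H_{xy}\subset H_x$ consist of the paths ending at $y$. The metric and the action are
\[
(X,Y)_{H^1}=\int_0^1\langle\nabla_sX,\nabla_sY\rangle\,\dd s,\qquad S(\gamma)=\frac12\int_0^1|\dot\gamma|^2\,\dd s .
\]
Let $L=\nabla^*\nabla+V$ be a self-adjoint Laplace type operator on a metric vector bundle $\V$, with heat kernel $p^L_t$. Write $[\gamma\|_0^s]$ for parallel transport in $\V$ and set $V_s=[\gamma\|_0^s]^{-1}V(\gamma(s))[\gamma\|_0^s]$. The path-ordered exponential of $L$ is
\[
F^t=\sum_{l\ge0}t^lF_l,\qquad F_l(\gamma)=(-1)^l\int_{0<s_1<\dots<s_l<1}V_{s_1}\cdots V_{s_l}\,\dd s\;[\gamma\|_0^1]^{-1},
\]
and the path integral in question is the formal expression
\begin{equation}\label{PI}
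(4\pi t)^{-(n+\dim H_{xy})/2}\int_{H_{xy}}e^{-S(\gamma)/2t}\,F^t(\gamma)\,\dd^{H^1}\gamma .
\end{equation}
Throughout, $\eps=\sqrt{2t}$ and $\e_t(x,y)=(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}$.

Let $\Gamma\subset H_{xy}$ be the set of minimizing geodesics. On it $S$ equals $S_0=d(x,y)^2/2$. We call $\Gamma$ \emph{non-degenerate of dimension $k$} if it is a $k$-dimensional submanifold and the Hessian $Q=\nabla^2S|_\gamma$ is non-degenerate on each normal space $N_\gamma\Gamma$. In this case, Theorem~1.1 of \cite{Lud18} states that for every $L$,
\begin{equation}\label{Ludewig}
\lim_{t\to0}\,(4\pi t)^{k/2}\frac{p^L_t(x,y)}{\e_t(x,y)}=\int_\Gamma[\gamma\|_0^1]^{-1}\,\dd\omega(\gamma),\qquad \dd\omega:=\frac{\dd^{H^1}\gamma}{\det(Q|_{N_\gamma\Gamma})^{1/2}},
\end{equation}
where $Q-\id$ is trace class and the determinant is the Fredholm determinant.

\medskip

\textbf{The complete formal expansion.} Let $\Exp$ be the normal exponential map of $\Gamma$ for the $H^1$ metric. It provides Fermi coordinates near $\Gamma$. For a smooth function $f$, let $[f]_l(\xi)$ be the term of degree $l$ in the Taylor series of $\xi\mapsto f(\Exp\xi)$ on $N_\gamma\Gamma$. If $H_{xy}$ had finite dimension, \eqref{PI} would have the asymptotic expansion $(4\pi t)^{-k/2}\e_t(x,y)\Lambda(F^t)$, where
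\begin{equation}\label{Lambda}
\Lambda(f)=\int_\Gamma\Big\langle\Big(\sum_{l\ge0}\eps^l[f]_l\Big)\exp\Big(\sum_{l\ge1}\frac{\eps^l}{l}\Tr T_l-\sum_{l\ge3}\eps^{l-2}[S]_l\Big)\Big\rangle_\gamma\,\dd\omega(\gamma).
\end{equation}
This is a formal power series in $\eps$, and $\langle\cdot\rangle_\gamma$ is the Gaussian mean on $N_\gamma\Gamma$ with covariance $Q^{-1}$. The operators $T_l$ are defined by the Taylor series
\[
\nabla^2\rho|_{\Exp\lambda\xi}\sim\sum_{l\ge0}\lambda^l\,T_l(\xi),\qquad \rho(\Exp\xi):=\tfrac12\|\xi\|_{H^1}^2,
\]
taken in an orthonormal frame. Indeed, $\sum_{l\ge1}\frac1l\Tr T_l$ is the Taylor series of the logarithm of the volume density in Fermi coordinates, as one sees by computing the divergence of the radial field $\grad\rho$. For $k=0$ it starts with $-\frac16\mathrm{Ric}(\xi,\xi)$.

All ingredients of \eqref{Lambda} make sense on the Hilbert manifold $H_{xy}$, except for the traces and the Gaussian means. Beyond the lowest order, the operators involved are in general not trace class, so an order of summation has to be fixed. There is a natural one. At each path, parallel transport in $M$ gives an isometry
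\[
T_\gamma H_{xy}\cong\HH_0\otimes T_xM,\qquad \HH_0:=H^1_0([0,1]).
\]
We use this as our orthonormal frame, and we always sum over the finite-dimensional factor first. Let $e_1,\dots,e_n$ and $\phi_1,\phi_2,\dots$ be any orthonormal bases of $T_xM$ and $\HH_0$.

\emph{Traces.} An operator $T$ has a \emph{two-step trace} if the quadratic form $\phi\mapsto\sum_i(T\phi e_i,\phi e_i)_{H^1}$ is given by a self-adjoint trace class operator on $\HH_0$. Then $\Tr T:=\sum_l\sum_i(T\phi_le_i,\phi_le_i)_{H^1}$. This extends the usual trace. It is the trace by which Freed \cite{Fre88} defined the Ricci curvature of loop groups.

\emph{Gaussian means.} Let $\Pi$ be the orthogonal projection onto $T_\gamma\Gamma$. Let $\xi^{(N)}$ be the centered Gaussian vector in the span of the $\phi_le_i$ with $l\le N$ whose covariance is the compression of $(Q+\Pi)^{-1}$. For a continuous polynomial $P$ on $N_\gamma\Gamma$, set $\langle P\rangle_\gamma:=\lim_{N}\E\, P(\xi^{(N)}-\Pi\xi^{(N)})$. This is Wick's formula with the sums cut off at the $N$-th mode.

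No counterterm is added and nothing is subtracted.

\medskip

\textbf{Main results.}

\begin{theorem}[The $H^1$-picture to all orders]\label{ThmMain}
Suppose that $\Gamma$ is non-degenerate of dimension $k$. For $l\ge1$ and smooth $\xi\in N_\gamma\Gamma$, the operator $T_l(\xi)$ has a two-step trace, and $\Tr T_l$ extends to a continuous polynomial on $N_\gamma\Gamma$. All Gaussian means in $\Lambda(F^t)$ exist and are independent of the bases. The result is a series $\Lambda(F^t)=\sum_{l\ge0}a_l(x,y)t^l$ in integer powers of $t$, and for every $N$,
\begin{equation}\label{Main}
(4\pi t)^{k/2}\,\frac{p_t^{L+\scal/4}(x,y)}{\e_t(x,y)}=\sum_{l=0}^Na_l(x,y)\,t^l+O(t^{N+1})\qquad\text{as }t\to0 .
\end{equation}
\end{theorem}

The shift cannot be seen in \eqref{Ludewig}, because potentials do not affect the leading term. On the diagonal it changes the coefficient of $t$ by $-\scal(x)/4$. So the formal series is the expansion of $p^L_t(x,y)$ itself for all admissible $x,y$ if and only if $M$ is scalar-flat. For the spinor bundle and $V=0$, the Lichnerowicz formula shows that the path integral of parallel transport alone produces the complete heat expansion of the square of the Dirac operator.

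The second result explains the constant $\frac14$ without coordinates, expansions or assumptions on geodesics. If $H_x$ had finite dimension, the measures $\mu_t=(4\pi t)^{-\dim H_x/2}e^{-S/2t}\dd^{H^1}\gamma$ would have total mass tending to one as $t\to0$. By the divergence theorem, they would satisfy
\begin{align}
\mu_t(\Div Y)&=\frac1{2t}\,\mu_t(YS),\label{D}\\
2t\frac{\dd}{\dd t}\mu_t(f)&=\mu_t\big((\grad S)f+f\Tr(\nabla^2S-\id)\big)\label{Sc}
\end{align}
for vector fields $Y$ and functions $f$. Here $\mu(f)$ means $\int f\dd\mu$. In Section~\ref{SecTraces} we define an algebra $\A$ of functions and a module $\X$ of vector fields on $H_x$, both built from iterated integrals. For these, with two-step traces, all integrands in \eqref{D} and \eqref{Sc} lie in $\A$ again. Functions in $\A$ extend continuously to the completion $\Omega$ of $H_x$ in the rough path topology.

\begin{theorem}[The divergence theorem]\label{ThmDiv}
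There is exactly one family $(\mu_t)_{t>0}$ of finite positive measures on $\Omega$ that integrate all functions in $\A$, have mass tending to one as $t\to0$, and satisfy \eqref{D} and \eqref{Sc} for all $Y\in\X$ and $f\in\A$. It is
\begin{equation}\label{mu}
\mu_t=e^{-t\Sigma/4}\,\W_t,\qquad\Sigma(\gamma):=\int_0^1\scal(\gamma(s))\,\dd s,
\end{equation}
where $\W_t$ is the law of the diffusion started at $x$ with transition operators $e^{-st\Delta}$. Equation \eqref{D} alone determines each $\mu_t$ up to a factor. The image of $F^t\mu_t$ under the end point map has the density $y\mapsto p_t^{L+\scal/4}(x,y)$.
\end{theorem}

If $\Gamma$ is degenerate, formula \eqref{Lambda} has no meaning even in finite dimensions. One can instead expand along the fibres $H_{xz}\times H_{zy}$ of the midpoint map and keep the integral over the midpoint $z$. Combining Theorem~\ref{ThmMain} with this idea of Molchanov \cite{Mol75} gives a statement for all pairs of points. For $y$ outside the cut locus of $x$, let $I^N_t(x,y)=\e_t(x,y)\sum_{l\le N}a_l(x,y)t^l$ be the truncated formal expansion of \eqref{PI}.

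\begin{corollary}\label{CorAll}
There is $\delta>0$ such that, with $U_{xy}=\{z\mid 2d(x,z)^2+2d(z,y)^2\le d(x,y)^2+\delta\}$,
\[
\Big|p_t^{L+\scal/4}(x,y)-\int_{U_{xy}}I^N_{t/2}(x,z)\,I^N_{t/2}(z,y)\,\dd z\Big|\le C_N\,t^{N+1}p^\Delta_t(x,y)
\]
for all $N$, all $x,y\in M$ and all $0<t\le1$.
\end{corollary}

\textbf{Further discussion.} That the left side of \eqref{Main} has a complete expansion is known, see \cite{TW93,IT17,Lud16,NS20}. In those works the coefficients come from Wiener functionals or from finite-dimensional Laplace integrals. What is new here is their identification with the Riemannian invariants \eqref{Lambda} of path space. Johnson-Freyd \cite{JF10} studies a different formal expansion, by Feynman diagrams in coordinates on $M$.

Scalar curvature terms are a familiar feature of path integrals, and their size depends on the regularization. On geodesic polygons, Andersson and Driver \cite{AD99} obtain $\Delta$ from a discretized $H^1$ metric and $\Delta+\frac13\scal$ from a discretized $L^2$ metric. Under curvature assumptions, Lim \cite{Lim07} obtains $\frac13\scal$ and an additional non-local determinant from the induced $H^1$ metric. Our constant, which reads $\frac18$ in the normalization $\frac12\Delta$, also occurs in other settings \cite{BN06,BGHZ22}. Our results concern the order of summation fixed above, and they do not address the $L^2$-picture of \cite{Lud18}.

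The proofs use the integration by parts formula of Bismut and Driver \cite{Bis84,Dri92}. That such a formula characterizes Wiener measure among semimartingale laws is due to Hsu \cite{Hsu05}, see also \cite{GS22}, and the uniqueness in Theorem~\ref{ThmDiv} is a variant of this. The main new points are two. First, the Ricci term in that formula is, up to an It\^o correction, the Riemannian divergence of $H_x$. The correction produces $\frac14\scal$. Second, $\rho-S$ lies in $\A$ up to any order. Together they give a differential equation in $t$ shared by the true and the formal integral. We use \eqref{Ludewig} to fix its initial condition.

\begin{example}[The first coefficient on the diagonal]\label{Ex}
The shift can be checked by hand for $L=\Delta$ and $x=y$, where $\Gamma$ is the constant loop. Let $w$ be the anti-development of $\gamma$ and $v=w(1)$. In Section~\ref{SecTraces} we find on $H_{xy}$ that $\|\grad S\|^2=2S-|v|^2$ and
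\begin{equation}\label{LapS}
\Tr(\nabla^2S-\id)=-\frac12\int_0^1\ric(w-sv,\dd w)-\int_0^1s\,\ric(v-w,\dd w).
\end{equation}
On a geodesic, this reduces to the formula $-\int_0^1 s(1-s)\ric(\dot\gamma,\dot\gamma)\dd s$ of \cite{Lud18}. For a small loop $\Exp\xi$, normal coordinates on $M$ show that $v=O(\|\xi\|^3)$. Hence $S=\rho+O(\|\xi\|^6)$, by \eqref{Eikonal} below. So $[S]_3=[S]_4=0$, and \eqref{LapS} gives $\Tr T_1=0$ and $\Tr T_2(\xi)=-\frac12\int_0^1\ric_x(\xi,\xi)\dd s$. Therefore
\[
a_1t=\frac{\eps^2}2\langle\Tr T_2\rangle=-\frac t2\,\scal(x)\int_0^1s(1-s)\,\dd s=\Big(\frac16-\frac14\Big)\scal(x)\,t .
\]
The corresponding heat coefficient of $\Delta$ is $\frac16\scal(x)$.
\end{example}

Section~\ref{SecTraces} computes divergences on path space, and Section~\ref{SecDiv} proves Theorem~\ref{ThmDiv}. Section~\ref{SecFermi} shows that the series \eqref{Lambda} is well defined. Theorem~\ref{ThmMain} and Corollary~\ref{CorAll} are proved in Section~\ref{SecProof}.

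\section{Two-Step Traces and the Divergence on Path Space}\label{SecTraces}

Identify $T_xM$ with $\R^n$ by the basis $e_i$, and let $u(s)\in O(M)$ be the parallel transport of this frame along $\gamma$. Tensors on $M$ along $\gamma$ are written in the frame $u(s)$. Our convention is $\ric(a,b)=\sum_i\langle R(e_i,a)b,e_i\rangle$. Let $\HH=\{\phi\in H^1([0,1])\mid\phi(0)=0\}$. The anti-development $w(s)=\int_0^su^{-1}\dot\gamma$ is a global chart $H_x\to\HH\otimes\R^n$, in which $S=\frac12\|w\|^2_{H^1}$. We set
\[
v=w(1),\qquad\beta(s)=w(s)-sv,\qquad w^0(s)=s .
\]
The map $h\mapsto X^h:=uh$ is an isometry from $\HH\otimes\R^n$ onto $T_\gamma H_x$. We allow $h$ to depend on $\gamma$. Commuting covariant derivatives in a variation of $\gamma$ gives the standard formulas \cite{Dri92}
\begin{gather}
\nabla_{X^h}u=u\,q_h,\qquad q_h(s):=\int_0^sR(\dd w,h),\qquad X^hw(s)=h(s)-\int_0^sq_h\,\dd w,\label{Var}\\
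[X^g,X^h]=u\,(X^gh-X^hg+q_gh-q_hg).\label{Bracket}
\end{gather}
The matrices $q_h(s)$ are skew-symmetric. Hence $X^hS=\int_0^1\langle h',\dd w\rangle$, that is, $\grad S=X^w$ on $H_x$.

The end point map $H_x\to M$ is a Riemannian submersion with fibres $H_{xy}$, whose horizontal spaces are spanned by the $X^{se_i}$. We call $X^h$ \emph{vertical} if $h(1)=0$ for all $\gamma$. The gradient of $S$ along the fibres is $X^\beta$, and $\|X^\beta\|^2=2S-|v|^2$. Two-step traces on $T_\gamma H_x$ are defined with $\HH$ in place of $\HH_0$. From now on we write $\Tr$ for these and $\Tr_0$ for two-step traces on $T_\gamma H_{xy}$.

\medskip

Let $\B$ be the smallest algebra of functions $b(s)=b(s,\gamma)$ that is closed under the integrations $b\mapsto\int_0^sb\,\dd w^i$, $0\le i\le n$, and contains
\begin{enumerate}
\item[(i)] the functions $a(s,u(s))$ with $a\in C^\infty([0,1]\times O(M))$;
\item[(ii)] the entries of the solution of any linear system $\dd U=\sum_{i=0}^nA_i(s,u(s))\,U\,\dd w^i$, $U(0)=\id$, with smooth matrices $A_i$.
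\end{enumerate}
The entries of $U^{-1}$ are again of type (ii). For $b\in\B$ there are unique $\partial_ib\in\B$ with $\dd b=\sum_{i=0}^n\partial_ib\,\dd w^i$. Sums over $i$ without limits run from $1$ to $n$.

Let $\A$ be the algebra of functions $\varphi(b_1(1),\dots,b_r(1))$, where $b_j\in\B$ and $\varphi$ is smooth, with all derivatives of polynomial growth. Let $\X$ be the space of finite sums of vector fields $fX^h$ with $f\in\A$ and $h'\in\B^n$. If $\V$ is embedded in a trivial bundle, parallel transport solves a system of type (ii). So the entries of the $F_l$ lie in $\A$. Note that $S\notin\A$, but $YS\in\A$ for all $Y\in\X$.

\begin{lemma}\label{LemKernel}
For $b\in\B$ there are finitely many $c_\alpha\in\B$ and $b_\alpha\in\B^n$ such that
\begin{equation}\label{Kernel}
X^gb(s)=\sum_\alpha c_\alpha(s)\int_0^s\langle b_\alpha(r),g'(r)\rangle\,\dd r\qquad\text{for all }g\in\HH\otimes\R^n,
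\end{equation}
and $\sum_\alpha c_\alpha b_\alpha=(\partial_1b,\dots,\partial_nb)$.
\end{lemma}

\begin{proof}
Call an expression like the right side of \eqref{Kernel} admissible, and call $\sum c_\alpha b_\alpha$ its diagonal. Admissible expressions form a $\B$-module. Integration against $\dd w^i$ replaces the kernel $c_\alpha(s)b_\alpha(r)$ by $(C_\alpha(s)-C_\alpha(r))b_\alpha(r)$, where $C_\alpha=\int_0^\cdot c_\alpha\dd w^i$. So it gives an admissible expression with diagonal zero. Now $g^i(s)$ is admissible with diagonal $e_i$. Hence the entries of $q_g$ are admissible with diagonal zero, and for $i\ge1$ the integral $\int_0^sb\,\dd(X^gw^i)$ is admissible with diagonal $be_i$. By \eqref{Var}, this proves the claim for type (i), and shows that it is inherited by products and integrals. For type (ii), use
\[
X^gU(s)=U(s)\sum_{i=0}^n\int_0^sU^{-1}\big((X^gA_i)\,\dd w^i+A_i\,\dd(X^gw^i)\big)U.\qedhere
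\]
\end{proof}

It follows that the gradient of any $f\in\A$ lies in $\X$, as does its vertical part. Moreover $X^h$ maps $\A$ to itself whenever $h\in\B^n$ and $h(0)=0$, and scalar products of fields in $\X$ lie in $\A$.

\begin{proposition}[The divergence]\label{PropDiv}
Let $c\in\R$, $Y\in\X$ and $Z=cX^w+Y$. At each smooth path, $\nabla Z-c\,\id$ has a two-step trace, and this trace is given by a function in $\A$. The divergence $\Div Y:=\Tr\nabla Y$ satisfies $\Div(fY)=f\Div Y+Yf$ for $f\in\A$. If $h=cw+\int_0^\cdot b\,\dd s$ with $b\in\B^n$, then
\begin{equation}\label{DivFormula}
\Tr(\nabla X^h-c\,\id)=\frac12\int_0^1\sum_i\partial_ib^i\,\dd s-\frac12\int_0^1\ric(h,\dd w).
\end{equation}
If $Z$ is vertical, then $\Tr_0(\nabla Z-c\,\id)=\Tr(\nabla Z-c\,\id)+cn$.
\end{proposition}

\begin{proof}
Consider first a quadratic form on $\HH$ of the type
\begin{equation}\label{Form}
\phi\longmapsto\iint_{r<s}\kappa(r,s)\,\phi'(r)\phi'(s)\,\dd r\,\dd s,
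\end{equation}
with $\kappa$ smooth on the closed triangle. Its symmetrized kernel is Lipschitz, so it defines a Hilbert--Schmidt operator from $L^2$ to $H^1$. The inclusion of $H^1$ in $L^2$ is Hilbert--Schmidt as well. Hence \eqref{Form} is trace class, and its trace is the integral of the continuous symmetrized kernel over the diagonal, $\frac12\int_0^1\kappa(s,s)\dd s$.

If $g$ does not depend on $\gamma$, then $X^g$ has constant length, so $(\nabla_{X^g}X^h,X^g)=([X^g,X^h],X^g)$. By \eqref{Var} and \eqref{Bracket}, this equals
\[
c\|g\|^2_{H^1}+\int_0^1\big\langle X^gb+q_gb+R(w',g)h-R(w',h)g-q_hg',\,g'\big\rangle\,\dd s .
\]
Put $g=\phi e_i$ and sum over $i$. The last two terms of the integrand vanish by skew-symmetry. By Lemma~\ref{LemKernel} and its proof, the first three give forms \eqref{Form} with $\kappa(s,s)$ equal to $\sum_i\partial_ib^i$, $0$ and $-\ric(w',h)$, respectively. This proves \eqref{DivFormula}.

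Next, $\nabla(fY)=f\nabla Y+\dd f\otimes Y$. The last term has rank one and trace $Yf$, and it also gives a form \eqref{Form}. Finally, let $Z=X^h$ be vertical and $g=se_i$. Then \eqref{Bracket} gives $([X^g,Z],X^g)=-\langle q_h(1)e_i,e_i\rangle=0$. So the unit vector $\phi(s)=s$, which spans $\HH_0^\perp$, contributes $-cn$ to $\Tr(\nabla Z-c\,\id)$.
\end{proof}

For example, \eqref{Var} gives $\sum_iX^{se_i}v^i=n+\int_0^1s\,\ric(v-w,\dd w)$. Applying the proposition to $X^\beta=X^w-\sum_iv^iX^{se_i}$ then yields \eqref{LapS}.

\section{The Divergence Theorem and the Heat Kernel}\label{SecDiv}

Let $\Omega$ be the space of geometric rough paths in $\R^n$ of finite $\frac52$-variation, starting at zero, with homogeneous norm $\|\cdot\|_\Omega$. The chart $w$ identifies $H_x$ with a dense subset of $\Omega$. We use the following standard facts, see \cite[Chapters 9--11 and 17]{FV10}.
\begin{enumerate}
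\item[(R1)] The elements of $\B$ and $\A$ extend continuously to $\Omega$. On the Stratonovich lift of a continuous semimartingale, the extensions are given by Stratonovich calculus. In particular, identities between them that hold on smooth paths hold on $\Omega$.
\item[(R2)] The translation $(\eta,g)\mapsto\eta+g$ of $\eta\in\Omega$ by an absolutely continuous path $g$ is continuous for the $\frac54$-variation norm of $g$, and $\|\eta+g\|_\Omega\le C(\|\eta\|_\Omega+\int_0^1|g'|)$.
\item[(R3)] Let $f\in\A$, or $f=b(s)$ with $b\in\B$. Then $(a,\lambda)\mapsto f(sa+\lambda\eta)$ is smooth on $\R^n\times\R$. Its derivatives are continuous in $(a,\lambda,\eta)$ and bounded on bounded sets.
\end{enumerate}
Here $sa$ denotes the straight line with velocity $a$. To obtain (R3), regard $a$ and $\lambda$ as additional constant unknowns in the finite triangular system that defines $f$. Each stage of this system lives on the compact manifold $O(M)$, is linear, or is a quadrature. So solutions are bounded on bounded sets, and smooth dependence on initial values applies.

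Under $\W_t$, the path $w$ is the Stratonovich lift of $\eps$ times a standard Brownian motion. Write $\E_t$ for the expectation. For $b\in\B^n$, the function
\[
\I(b):=\int_0^1\langle b,\dd w\rangle-t\int_0^1\sum_i\partial_ib^i\,\dd s\ \in\A
\]
is the It\^o integral of $b$ under $\W_t$. For $c=0$, the next lemma is the formula of Bismut and Driver. We recall the argument (compare \cite{Bis84,CM96}), since we need it on $\A$ and with the scaling term.

\begin{lemma}\label{LemIBP}
Let $h=cw+\int_0^\cdot b\,\dd s$ with $c\in\R$ and $b\in\B^n$. For $f\in\A$,
\[
\E_t[X^hf]=2ct\frac{\dd}{\dd t}\E_t[f]+\frac1{2t}\E_t\big[f\,\I(b+t\,\ric\,h)\big].
\]
\end{lemma}

\begin{proof}
Write $\delta w$ for the It\^o differential. Since $\sum_iR(e_i,h)e_i=-\ric\,h$, formula \eqref{Var} reads
\[
X^hw=cw-\int_0^\cdot q_h\,\delta w+\int_0^\cdot(b+t\,\ric\,h)\,\dd s .
\]
By (R1), $X^hf$ is obtained by solving the linearization of the Stratonovich system defining $f$ with this variation of $w$. So it is a sum of three terms. The first two are the derivatives at $\lambda=0$ of $f(e^{c\lambda}w)$ and of $f(\int_0^\cdot e^{-\lambda q_h}\delta w)$. They exist in $L^1$ by the usual Burkholder and Gronwall estimates, because $e^{-\lambda q_h}$ is bounded and $q_h$ has all moments. The first has expectation $2ct\frac{\dd}{\dd t}\E_t[f]$. The second has expectation zero, because an adapted rotation of the increments preserves the law of $w$. The third term is the Malliavin derivative of $f$ in an adapted Cameron--Martin direction. Its expectation is the last term of the claim, by the duality between the Malliavin derivative and the It\^o integral.
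\end{proof}

The contracted Bianchi identity gives $\sum_i\partial_i(\ric\,h)^i=\frac12\dd\scal(h)+c\,\scal$. Together with \eqref{DivFormula}, this yields the pathwise identity
\begin{equation}\label{Key}
\frac1{2t}\I(b+t\,\ric\,h)=\frac1{2t}\int_0^1\langle b,\dd w\rangle-\Tr(\nabla X^h-c\,\id)-\frac t4X^h\Sigma-\frac{ct}2\Sigma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmDiv}]
Define $\mu_t$ by \eqref{mu}, and apply Lemma~\ref{LemIBP} to $e^{-t\Sigma/4}f$, with the $t$ in the weight frozen. The left side is $\mu_t(X^hf-\frac t4fX^h\Sigma)$. The first term on the right is $2ct\frac{\dd}{\dd t}\mu_t(f)+\frac{ct}2\mu_t(f\Sigma)$. By \eqref{Key}, all terms containing $\Sigma$ cancel, and we obtain
\[
\mu_t\big(X^hf+f\Tr(\nabla X^h-c\,\id)\big)=2ct\frac{\dd}{\dd t}\mu_t(f)+\frac1{2t}\mu_t\Big(f\int_0^1\langle b,\dd w\rangle\Big).
\]
For $c=0$ this is \eqref{D} with $Y=fX^h$. For $c=1$ and $b=0$ it is \eqref{Sc}. The statement about the end point map is the Feynman--Kac formula.

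Conversely, suppose that $\mu\neq0$ satisfies \eqref{D} for some $t$. Let $\mathbb P$ be the probability measure proportional to $e^{t\Sigma/4}\mu$. Taking $Y=e^{t\Sigma/4}X^h$ and using \eqref{Key}, we find $\mathbb P(\I(h'+t\,\ric\,h))=0$ whenever $h'\in\B^n$. By variation of constants, every element of $\B^n$ has the form $h'+t\,\ric\,h$. So $\mathbb P$ annihilates $\I(\B^n)$. Applying this to $(\partial_1b,\dots,\partial_nb)$ shows that
\begin{equation}\label{Harm}
\mathbb P(b(1))=b(0)\qquad\text{for all }b\in\B\text{ with }\Big(\partial_0+t\sum_i\partial_i^2\Big)b=0 .
\end{equation}
The same holds for $\W_t$. Let $z(s)$ be a vector consisting of $w(s)$ and finitely many integrals $\int_0^s\chi\,\dd w^i$ and $\int_0^s\chi\, w^j\dd w^i$ with $\chi\in C^\infty([0,1])$. Give the integrals of the last kind degree two, and the other entries degree one. On polynomials in $z(s)$ with coefficients in $C^\infty([0,1])$, the operator $\partial_0$ differentiates the coefficients, while the other $\partial_i$ lower the degree. Solving backwards in $s$, we can therefore write every polynomial in $z(1)$ as $b(1)$ with $b$ as in \eqref{Harm}. So $z(1)$ has the same moments under $\mathbb P$ and $\W_t$. These moments determine the law, since variables in the first two Wiener chaoses have some exponential moment. The vectors $z(1)$ generate the Borel $\sigma$-algebra of $\Omega$, so $\mathbb P=\W_t$.

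Thus any family as in the theorem is $C(t)\mu_t$. Equation \eqref{Sc} with $f=1$ shows that $C$ is constant, and the condition on the mass gives $C=1$.
\end{proof}

We now fix the end point. For $0<t\le1$, the scalar heat kernel $p_t=p_t^\Delta$ satisfies
\begin{equation}\label{Bounds}
\begin{gathered}
C^{-1}\e_t\le p_t\le Ct^{-n/2}\e_t,\\
|\nabla\log p_t(\cdot,y)|\le C\Big(\frac{d(\cdot,y)}t+\frac1{\sqrt t}\Big),\qquad\nabla^2\log p_t(\cdot,y)\ge-\frac Ct .
\end{gathered}
\end{equation}
For the Gaussian bounds and the gradient bound, see \cite[Sections 5.3 and 5.5]{Hsu02}. The Hessian bound follows from the lower Gaussian bound and Hamilton's estimate on compact manifolds \cite[Section 4]{Ham93}, which reads $\nabla^2\log p_t\ge-\frac1{2t}-C(1+\log(C t^{-n/2}/p_t))$.

Let $\W^y_t$ be the law on $\Omega$ of the bridge to $y$. Up to time $s<1$, it has the density $p_{(1-s)t}(\gamma(s),y)/p_t(x,y)$ with respect to $\W_t$. Under $\W_t^y$, the path $w$ is the Stratonovich lift of the semimartingale
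\begin{equation}\label{Bridge}
\dd w=\eps\,\dd B+\theta_s\,\dd s,\qquad\theta_s=2t\,u(s)^{-1}\grad\log p_{(1-s)t}(\gamma(s),y),
\end{equation}
where $B$ is a standard Brownian motion \cite[Section 5.4]{Hsu02}. We write $\|\cdot\|_r$ for the norm of $L^r(\W_t^y)$, and we set
\[
\mu^y_t=p_t(x,y)\,e^{-t\Sigma/4}\,\W^y_t,\qquad\text{so that}\qquad\mu_t=\int_M\mu_t^y\,\dd y .
\]

\begin{lemma}\label{LemMoments}
Let $b\in\B$ and $2\le r<\infty$. Uniformly in $y$, $s$ and $t\le1$,
\[
\|\theta_s\|_r\le C(1-s)^{-1/2},\qquad\|b(s)\|_r\le C,\qquad\|b(1)-b(s)\|_r\le C(1-s)^{1/2}.
\]
For $f\in\A$, the function $(t,y)\mapsto\mu_t^y(f)$ is continuous on $(0,1]\times M$.
\end{lemma}

\begin{proof}
By \eqref{Bounds}, $\theta_s$ is bounded for $s\le\frac12$. Embedding $M$ in Euclidean space and using Burkholder's inequality, we get $\|d(x,\gamma(s))\|_r\le C\sqrt{rs}$ for $s\le\frac12$, with $C$ independent of $r$. The reversed bridge is the bridge from $y$ to $x$. Hence $\|d(\gamma(s),y)\|_r\le C\sqrt{r(1-s)}$, and so $\|\theta_s\|_r\le C\sqrt{r/(1-s)}$. In particular, $\int_0^1|\theta_s|\dd s$ has uniformly Gaussian tails.

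For $U$ of type (ii), $\log(1+|U|^2)$ is a stochastic integral with bounded integrand plus a drift with density at most $C(1+|\theta_s|)$. So all moments of $U$ are bounded. The bounds on $b$ now follow from \eqref{Bridge} by induction on the construction of $\B$.

Finally, let $f=\varphi(b_1(1),\dots,b_j(1))$ and $f_s=\varphi(b_1(s),\dots,b_j(s))\exp(-\frac t4\int_0^s\scal)$. For $s<1$, the function $\E_t[f_s\,p_{(1-s)t}(\gamma(s),y)]$ is continuous in $(t,y)$. By the bounds just proved, it converges locally uniformly to $\mu^y_t(f)$ as $s\to1$.
\end{proof}

Since $|F_l|\le\|V\|_\infty^l/l!$, it follows that
\begin{equation}\label{FK}
p_t^{L+\scal/4}(x,y)=\mu^y_t(F^t)\qquad\text{for every }y\in M\text{ and }t\le 1.
\end{equation}

\begin{proposition}\label{PropPinned}
Let $f\in\A$, let $Y\in\X$ be vertical, and set $Z=X^\beta+Y$. For all $y\in M$ and $t<1$,
\begin{align}
\mu^y_t(\Div Y)&=\frac1{2t}\mu^y_t(YS),\label{Dy}\\
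2t\frac{\dd}{\dd t}\mu^y_t(f)&=\mu^y_t\Big(Zf+f\Big[\Tr_0(\nabla Z-\id)-n+\frac{|v|^2-YS}{2t}\Big]\Big).\label{Scy}
\end{align}
\end{proposition}

\begin{proof}
We have $Z=X^w+Y'$, where $Y'=Y-\sum_iv^iX^{se_i}\in\X$ and $Y'S=YS-|v|^2$. Combining \eqref{Sc} with \eqref{D} for the field $fY'$, and using the last statement of Proposition~\ref{PropDiv}, we get \eqref{Scy} with $\mu_t$ in place of $\mu_t^y$. Now multiply $f$ in this identity, and $Y$ in \eqref{D}, by $\psi(\gamma(1))$ with $\psi\in C^\infty(M)$. Vertical fields annihilate this factor. So \eqref{Dy}, and \eqref{Scy} in integrated form over a given $t$-interval, hold for almost every $y$. By Lemma~\ref{LemMoments}, they hold for every $y$.
\end{proof}

\section{Fermi Coordinates and the Formal Expansion}\label{SecFermi}

From now on, $\Gamma$ is non-degenerate of dimension $k$. In the chart $w$, it consists of the straight lines $sa$, where $a$ runs through a compact submanifold $\Gamma'\subset\R^n$. We use $a$ to label the points of $\Gamma$. Non-degeneracy means that $J_a:=\dd\exp_x|_a$ has kernel $T_a\Gamma'$. Fix a smooth compactly supported map $\pi:\R^n\to\R^n$ that is the nearest point projection near $\Gamma'$.

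We write $O(m)$ for a smooth function or tensor on $H_{xy}$, defined near $\Gamma$, that vanishes to order at least $m$ along $\Gamma$. Let $\A_m$ be the set of $f\in\A$ whose restriction to $H_{xy}$ is $O(m)$. By the Gauss lemma, $Z:=\grad\rho$ is the radial field of the Fermi coordinates. Thus
\[
[Zf]_l=l\,[f]_l,\qquad\|Z\|^2=2\rho .
\]
The following lemma connects the geodesics of $H_{xy}$ to Proposition~\ref{PropPinned}.

\begin{lemma}\label{LemRho}
For each $N\ge3$ there is $\sigma_N\in\A$ with $S+\sigma_N=\rho+O(N)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $N=3$. Define $h_0,\dots,h_n$ by $X^{h_0}w=w$ and $X^{h_i}w=se_i$. By \eqref{Var}, each pair $(h,q_h)$ solves
\[
\dd h=\dd\eta+q_h\,\dd w,\qquad \dd q_h=R(\dd w,h),
\]
with $\eta=w$ or $\eta=se_i$. After adjoining the constant $1$ as an unknown, this is a system of type (ii). So all $h_i$ lie in $\B^n$. At a point of $\Gamma$, the tangent space of $\Gamma$ consists of the $\sum_i\zeta^ih_i$ with $\zeta\in T_v\Gamma'$, and $h_j'=e_j+q_{h_j}v$ for $j\ge1$. Hence there are $K_{ij}\in C_c^\infty(\R^n)$ such that the operator
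\[
\tilde\Pi g=\sum_{i,j}K_{ij}(v)\,h_i\int_0^1\langle e_j+q_{h_j}v,\dd g\rangle
\]
equals $\Pi$ at all points of $\Gamma$.

Put $\tilde h=h_0-\sum_i\pi^i(v)h_i$, so that $X^{\tilde h}w=w-s\pi(v)$. Then $\tilde h$ vanishes on $\Gamma$, and its derivative in a direction $\xi\in N_\gamma\Gamma$ lies in $\xi+T_\gamma\Gamma$. So $g=\tilde h-\tilde\Pi\tilde h$ satisfies $g(\Exp\xi)=\xi+O(2)$. By the second variation formula,
\begin{equation}\label{Hess}
(Q\xi,\xi)_{H^1}=\|\xi\|^2_{H^1}+\int_0^1\langle R(v,\xi)v,\xi\rangle\,\dd s .
\end{equation}
Therefore $\sigma_3=-S_0-\frac12\int_0^1\langle R(v,g)v,g\rangle\dd s$ has the required property. It lies in $\A$, because $g$ is a finite combination of elements of $\B^n$ with coefficients in $\A$.

\emph{Step 2.} Suppose that $\tau:=S+\sigma_N-\rho=O(N)$. Let $Y_N\in\X$ be the vertical part of $\grad\sigma_N$. The function
\[
\|X^\beta+Y_N\|^2-2(S+\sigma_N)=-|v|^2+2Y_NS+\|Y_N\|^2-2\sigma_N
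\]
lies in $\A$. On $H_{xy}$ it equals
\begin{equation}\label{Eikonal}
\|\grad(\rho+\tau)\|^2-2(\rho+\tau)=2Z\tau-2\tau+\|\grad\tau\|^2=2(N-1)\tau+O(N+1).
\end{equation}
Dividing it by $2(N-1)$ and subtracting the result from $\sigma_N$ gives $\sigma_{N+1}$.
\end{proof}

With $Y_N$ as in this proof, define on all of $H_x$
\[
Z_N=X^\beta+Y_N,\qquad A_N=\Tr_0(\nabla Z_N-\id)+k,\qquad G_N=Y_NS-|v|^2+2S_0 .
\]
Then $A_N,G_N\in\A$, and $Z_N$ maps $\A$ to itself. On $H_{xy}$ we have $Z_N=Z+O(N-1)$. On $\Gamma$ we have $\nabla Z_N-\id=-\Pi$ along $H_{xy}$, so $A_N\in\A_1$. Since $G_N=Z_NS-2(S-S_0)$, we also have $G_N\in\A_3$ and
\begin{equation}\label{GN}
[G_N]_l=(l-2)[S]_l\qquad\text{for }3\le l\le N-1 .
\end{equation}

\begin{lemma}\label{LemTrace}
If $\xi\in N_\gamma\Gamma$ is smooth and $1\le l\le N-3$, then $T_l(\xi)$ has a two-step trace, and $\Tr_0T_l(\xi)=[A_N]_l(\xi)$.
\end{lemma}

\begin{proof}
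Let $\sum_j\lambda^jw_j$ be the Taylor series of the curve $\Exp\lambda\xi$ in the chart $w$. We claim that $w_j$ is a smooth path for $j\le N-2$. This is clear for $j=0,1$. In the chart, $Z_N$ is a smooth map of $\HH\otimes\R^n$ to itself. By \eqref{Var}, it takes smooth families of smooth paths to such families. Let $D$ be its derivative at $w_0$. On the subspace tangent to $H_{xy}$, which has finite codimension, $D-\id$ corresponds to $-\Pi$. So $D-\id$ has finite rank. It also preserves the dense subspace of smooth paths, and hence its range consists of smooth paths. Now compare the coefficients of $\lambda^j$ in $\lambda\frac{\dd}{\dd\lambda}\Exp\lambda\xi=Z(\Exp\lambda\xi)$. This gives
\[
(j-1)w_j=(D-\id)w_j+\Big(\text{coefficient of }\lambda^j\text{ in }Z_N\Big(\sum_{i<j}\lambda^iw_i\Big)\Big),
\]
and the claim follows by induction.

Since $\nabla^2\rho=\nabla Z_N+O(N-2)$, the operator $T_l(\xi)$ is the coefficient of $\lambda^l$ in the compression of $\nabla Z_N-\id$ to $\HH_0\otimes\R^n$ along the curve $\sum_{j\le l}\lambda^jw_j$. Along this curve, the proof of Proposition~\ref{PropDiv} gives a form \eqref{Form} whose kernel is smooth in $(\lambda,r,s)$. Its Taylor coefficients are again forms \eqref{Form}, and taking the trace commutes with taking Taylor coefficients.
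\end{proof}

Smooth fields are dense in $N_\gamma\Gamma$, so $[A_N]_l$ is the unique continuous extension of $\Tr_0T_l$. Next we extend leading Taylor terms to rough paths. By \eqref{Hess}, $Q-\id$ is bounded from $C^0$ to $C^2$. By (R2), $Q=Q_a$ therefore extends to a continuous map of $\Omega$ with $\|Q_a\eta\|_\Omega\le C\|\eta\|_\Omega$.

\begin{lemma}\label{LemSymbol}
For $f\in\A_m$ there is a continuous function $(a,\eta)\mapsto\hat f_a(\eta)$ on $\Gamma'\times\Omega$, with $|\hat f_a(\eta)|\le C\|\eta\|_\Omega^m$, that has the following properties.
\begin{enumerate}
\item[(a)] $\hat f_a(Q_ah)=[f]_m(h-\Pi h)$ for all $h\in\HH_0\otimes\R^n$.
\item[(b)] There is $\delta>0$ such that every $w\in\Omega$ with $\gamma(1)=y$, $|v|\le d(x,y)+\delta$ and $\|\beta\|_\Omega\le\delta$ satisfies $\pi(v)\in\Gamma'$ and $|f(w)-\hat f_{\pi(v)}(\beta)|\le C\|\beta\|_\Omega^{m+1}$.
\end{enumerate}
\end{lemma}

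\begin{proof}
\emph{Step 1.} We may assume that $f$ vanishes to order $m$ along $\Gamma$ as a function on $H_x$. To see this, choose a vector field on $M$ that equals $\grad\frac12d(\cdot,y)^2$ near $y$, and let $E\in\X$ be its horizontal lift under the end point map. Let $(\gamma_0,z)\in H_{xy}\times\R^n$ be Fermi coordinates for $H_{xy}\subset H_x$ near $\Gamma$. Then $E=\sum_i z^i\partial/\partial z^i$, so
\[
\tilde f:=\prod_{l=1}^m(1-E/l)f=f(\gamma_0,0)+O(|z|^{m+1}).
\]
Moreover $\tilde f\in\A$, and $\tilde f=f$ on all rough paths ending at $y$, since the coefficients of $E$ in the frame $X^{se_i}$ vanish there. Replace $f$ by $\tilde f$.

\emph{Step 2.} For $a\in\Gamma'$, let $P^l_af(\zeta,\eta)$ be the coefficient of $\lambda^l$ in the Taylor series of $f(sa+\lambda(s\zeta+\eta))$. By (R3), it is continuous, homogeneous of degree $l$ in $(\zeta,\eta)$, and polynomial in $\zeta$ with coefficients bounded on bounded sets. Applying (R3) to $\eta/\|\eta\|_\Omega$ gives, for $|\zeta|,\|\eta\|_\Omega\le1$,
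\begin{equation}\label{Taylor}
\Big|f(sa+s\zeta+\eta)-\sum_{l\le m}P^l_af(\zeta,\eta)\Big|\le C(|\zeta|+\|\eta\|_\Omega)^{m+1}.
\end{equation}
By Step 1 and density, $P_a^lf=0$ for $l<m$. Let $\ev\in\A^n$ be $\exp_y^{-1}\gamma(1)$, cut off away from $y$. Then $P^1_a\ev(\zeta,\eta)=J_a\zeta+P^1_a\ev(0,\eta)$. The pseudo-inverse $J_a^+$ is smooth in $a\in\Gamma'$, as $J_a$ has constant rank. Define
\[
\ell_a(\eta)=-J_a^+P^1_a\ev(0,\eta),\qquad\hat f_a(\eta)=P^m_af(\ell_a(\eta),\eta).
\]

\emph{Step 3.} Let $h\in\HH_0\otimes\R^n$ and $\zeta=X^hv$. The gradient $X^\beta$ of $S$ vanishes on $\Gamma$, so $X^h\beta=Q_ah$ there. Thus $X^hw=s\zeta+Q_ah$. From $P_a^1\ev(\zeta,Q_ah)=0$ we get $\zeta-\ell_a(Q_ah)\in T_a\Gamma'$. The leading Taylor term of $f$ along $\Gamma$ does not depend on the chart, and it is invariant under adding vectors tangent to $\Gamma$. This proves (a).

In the situation of (b), fact (R3) gives $d(\exp_xv,y)\le C\|\beta\|_\Omega$. By compactness, $v$ is as close to $\Gamma'$ as we like if $\delta$ is small. Put $a=\pi(v)$ and $\zeta=v-a$. Then $\zeta$ is orthogonal to $\ker J_a$, so $|\zeta|\le C\,d(\exp_xv,y)\le C\|\beta\|_\Omega$. Applying \eqref{Taylor} of order one to $\ev(w)=0$ gives $|\zeta-\ell_a(\beta)|\le C\|\beta\|_\Omega^2$. Now (b) follows from \eqref{Taylor} for $f$.
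\end{proof}

The operator $Q_a+\Pi$ is positive definite and differs from $\id$ by a trace class operator. So the Gaussian measure with covariance $(Q_a+\Pi)^{-1}$ has a density with respect to the law of the standard Brownian bridge in $\R^n$. This density is bounded in $L^r$ for some $r>1$, uniformly on the compact set $\Gamma'$. Let $\xi_a$ be the Stratonovich lift of a path with this law.

\begin{lemma}\label{LemGauss}
For $f\in\A_m$ and any basis $(\phi_l)$, the mean $\langle[f]_m\rangle$ at the point $a$ exists and equals $\E\,\hat f_a(Q_a\xi_a)$.
\end{lemma}

\begin{proof}
We can take $\xi^{(N)}$ to be the projection of $\xi_a$ onto the span of the $\phi_le_i$ with $l\le N$. Under the law of the standard bridge, these Karhunen--Lo\`eve approximations converge in probability in $\Omega$, and all moments of their norms are bounded \cite[Section 15.5]{FV10}. (This is where the product form of the basis is used: it makes the area of $\xi^{(N)}$ a conditional expectation of the area of the bridge.) By H\"older's inequality, the same holds under the law of $\xi_a$. Now apply Lemma~\ref{LemSymbol}(a).
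\end{proof}

\begin{proposition}\label{PropFormal}
For $f\in\A$, the series $\Lambda(f)=\sum_l\eps^l\Lambda_l(f)$ is well defined, independent of the bases, and even in $\eps$. For $f\in\A_m$, we have $\Lambda_l(f)=0$ for $l<m$ and $\Lambda_m(f)=\int_\Gamma\langle[f]_m\rangle\dd\omega$. Moreover,
\begin{equation}\label{WardFormal}
\eps\frac{\dd}{\dd\eps}\Lambda(f)=\Lambda(Z_Nf+A_Nf)-\eps^{-2}\Lambda(G_Nf)\mod\eps^{m+N-2}.
\end{equation}
\end{proposition}

\begin{proof}
For $f\in\A$ and $N\ge l+3$, the function $\frac1{l!}\prod_{j=0}^{l-1}(Z_N-j)f$ lies in $\A_l$ and has leading term $[f]_l$. By \eqref{GN} and Lemma~\ref{LemTrace}, every polynomial of degree $l$ that occurs in \eqref{Lambda} is therefore the leading term of an element of $\A_l$. This property is preserved by products. So Lemma~\ref{LemGauss} applies, and the means are bounded on $\Gamma$. The coefficient of $\eps^l$ inside the mean has the parity of $l$, so the odd terms vanish. The statement about the lowest terms is clear from \eqref{Lambda}.

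Finally, apply $\eps\frac{\dd}{\dd\eps}$ inside the mean. This multiplies $[f]_l$ and $\frac1l\Tr_0T_l$ by $l$, and $[S]_l$ by $l-2$. Then \eqref{WardFormal} follows from \eqref{GN}, Lemma~\ref{LemTrace} and $Z_Nf=Zf+O(m+N-2)$.
\end{proof}

\section{Heat Kernel Asymptotics to All Orders}\label{SecProof}

Consider the normalized measures
\[
\MM_\eps=\frac{(4\pi t)^{k/2}}{\e_t(x,y)}\,\mu_t^y=(4\pi t)^{(n+k)/2}e^{S_0/2t}\mu^y_t .
\]
Since $\eps\frac{\dd}{\dd\eps}=2t\frac{\dd}{\dd t}$, equation \eqref{Scy} with $Y=Y_N$ becomes
\begin{equation}\label{Ward}
\eps\frac{\dd}{\dd\eps}\MM_\eps(f)=\MM_\eps(Z_Nf+A_Nf)-\eps^{-2}\MM_\eps(G_Nf).
\end{equation}
This is the exact counterpart of \eqref{WardFormal}. The next lemma says that the initial conditions agree as well. Its proof is given at the end of the section.

\begin{lemma}\label{LemLeading}
For $f\in\A_m$, we have $\eps^{-m}\MM_\eps(f)\to\Lambda_m(f)$ as $\eps\to0$.
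\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The existence statements are Lemma~\ref{LemTrace} and Proposition~\ref{PropFormal}. We show by induction on $r\ge0$ that
\begin{equation}\label{Induction}
\MM_\eps(f)=\sum_{l<m+r}\eps^l\Lambda_l(f)+O(\eps^{m+r})\qquad\text{for all }m\ge0\text{ and }f\in\A_m .
\end{equation}
For $r=0$ this follows from Lemma~\ref{LemLeading}. Assume it for $r$, let $f\in\A_m$, and take $N=r+3$. Then $f_1=(Z_N-m)f+A_Nf$ lies in $\A_{m+1}$, and $f_2=G_Nf$ lies in $\A_{m+3}$. By \eqref{Ward}, the induction hypothesis for $f_1$ and $f_2$, and \eqref{WardFormal},
\[
\Big(\eps\frac{\dd}{\dd\eps}-m\Big)\MM_\eps(f)=\MM_\eps(f_1)-\eps^{-2}\MM_\eps(f_2)=\sum_{l=m+1}^{m+r}(l-m)\,\eps^l\Lambda_l(f)+O(\eps^{m+r+1}).
\]
The left side is $\eps^{m+1}\frac{\dd}{\dd\eps}(\eps^{-m}\MM_\eps(f))$. Divide by $\eps^{m+1}$ and integrate from $0$ to $\eps$. By Lemma~\ref{LemLeading}, the constant of integration is $\Lambda_m(f)$. This gives \eqref{Induction} for $r+1$.

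By \eqref{FK}, the left side of \eqref{Main} is $\MM_\eps(F^t)$. The masses of the $\MM_\eps$ are bounded, and $F^t=\sum_{l\le N}t^lF_l+O(t^{N+1})$ uniformly. So \eqref{Main} follows by applying \eqref{Induction} to the entries of $F_0,\dots,F_N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorAll}]
For $\delta=0$, the set $U_{xy}$ consists of the midpoints of minimizing geodesics, and these lie outside the cut loci of $x$ and $y$. By compactness, for small $\delta>0$ all pairs $(x,z)$ and $(z,y)$ with $z\in U_{xy}$ lie in a fixed compact set of pairs that are not cut points of each other. On such a set, $p_t^{L+\scal/4}/\e_t$ has a uniform asymptotic expansion in powers of $t$ with smooth coefficients \cite[Thm.~1.1]{Lud16}. By Theorem~\ref{ThmMain} with $k=0$, these coefficients are the $a_l$. Now write the kernel at time $t$ as the convolution of two kernels at time $t/2$. On $U_{xy}$, replacing both factors by $I^N_{t/2}$ causes an error of at most
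\[
Ct^{N+1}\int_M\e_{t/2}(x,z)\,\e_{t/2}(z,y)\,\dd z\le Ct^{N+1}p_t(x,y),
\]
by \eqref{Bounds}. By \eqref{FK} and \eqref{Bounds}, the complement of $U_{xy}$ contributes at most $Ct^{-2n}e^{-\delta/4t}p_t(x,y)$.
\end{proof}

It remains to prove Lemma~\ref{LemLeading}. This amounts to a central limit theorem for the bridge, in the rough path topology and with convergence of moments. For Gaussian fluctuations of bridges away from the cut locus, see \cite{Mol75,BMN21}. We start with an estimate that needs no assumption on $\Gamma$.

\begin{lemma}\label{LemDrift}
For each $r<\infty$ we have $\|\theta_s-v\|_r\le C\eps\,(s(1-s))^{-1/2}$, uniformly in $0<s<1$ and $t\le1$.
\end{lemma}

\begin{proof}
We may assume that $r$ is even. Set $D_s=w(s)/s-\theta_s$, fix $s$ and $i$, and write $D=D^i_s$. Lemma~\ref{LemIBP} holds with the same proof on the interval $[0,s]$. Apply it there with $h(s')=s'e_i/s$ and $f=D^{r-1}p_{(1-s)t}(\gamma(s),y)$. Since $X^h\log p_{(1-s)t}(\gamma(s),y)=\theta^i_s/2t$, we obtain
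\begin{equation}\label{DMoment}
\W^y_t(D^r)=2t(r-1)\,\W^y_t(D^{r-2}X^hD)-t\,\W^y_t\big(D^{r-1}\I(\ric\,h)\big).
\end{equation}
By \eqref{Var} and the Hessian bound in \eqref{Bounds},
\[
X^hD\le\frac1s+\frac1s\Big|\int_0^sq_h\,\dd w\Big|+\frac C{1-s}+|\theta_s|\,|q_h(s)| .
\]
The path $h$ is deterministic and $|h|\le1$. By \eqref{Bridge} and Lemma~\ref{LemMoments}, all moments of $q_h$, $\int_0^sq_h\dd w$ and $\I(\ric\,h)$ are therefore bounded uniformly in $s$ and $t$. Since $D^{r-2}\ge0$, H\"older's inequality in \eqref{DMoment} gives $\|D\|_r^2\le Ct/(s(1-s))+Ct\|D\|_r$. Hence $\|D_s\|_r\le C\eps(s(1-s))^{-1/2}$. Finally, \eqref{Bridge} gives
\[
v-\frac{w(s)}s=\int_s^1\frac{\eps\,\dd B(s')-D_{s'}\,\dd s'}{s'},
\]
and the $L^r$ norm of the right side is at most $C\eps s^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemLeading}]
By \eqref{Ludewig} for the operator $\Delta+\scal/4$, the mass of $\MM_\eps$ converges. Since $\Sigma$ is bounded, $\MM_\eps\le C\,\W^y_t$.

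\emph{Step 1.} By \eqref{Bridge},
\[
\beta/\eps=B+g,\qquad g(s):=\frac1\eps\int_0^s(\theta_{s'}-v)\,\dd s' .
\]
By Lemma~\ref{LemDrift} and Minkowski's inequality, all moments of $\|g'\|_{L^{3/2}[0,1]}$ are bounded. By (R2), so are all moments of $\|\beta/\eps\|_\Omega$.

Call an event negligible if its probability is $O(\eps^j)$ for every $j$. We claim that for each $\delta>0$, the complement of
\[
\mathcal G=\{\|\beta\|_\Omega\le\delta,\ |v|\le d(x,y)+\delta\}
\]
is negligible. Only the condition on $v$ needs an argument. As $\theta_{1/2}$ is bounded, Lemma~\ref{LemDrift} gives $|v|\le C_0$ outside a negligible event. Fix $s\in(0,1)$ with $sC_0$ below the injectivity radius. If $|v|\le C_0$ and $\|\beta\|_\Omega\le1$, then (R3) gives $s|v|=d(x,\exp_xsv)\le d(x,\gamma(s))+C\|\beta\|_\Omega$. By \eqref{Bounds} and the triangle inequality, the density of $\gamma(s)$ at $z$ is
\[
\frac{p_{st}(x,z)\,p_{(1-s)t}(z,y)}{p_t(x,y)}\le C_s\,t^{-2n}\exp\Big(-\frac{(d(x,z)-s\,d(x,y))^2}{4s(1-s)t}\Big).
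\]
This proves the claim.

Take $\delta$ small, and let $\nu_\eps$ be the image of $1_{\mathcal G}\MM_\eps$ under $w\mapsto(\pi(v),\beta/\eps)\in\Gamma'\times\Omega$. By Lemmas~\ref{LemMoments} and \ref{LemSymbol}(b),
\begin{equation}\label{Reduction}
\eps^{-m}\MM_\eps(f)=\int\hat f_a(\eta)\,\dd\nu_\eps(a,\eta)+O(\eps)\qquad\text{for }f\in\A_m .
\end{equation}
Bounded sets of $W^{1,3/2}$ are relatively compact in $\frac54$-variation, so the triples $(\pi(v),B,g)$ are tight. By (R2), the $\nu_\eps$ are tight too. Let $\nu$ be any limit point. In view of the moment bounds and Lemma~\ref{LemGauss}, it suffices to show that under $\nu$, the variable $a$ is distributed according to $\omega$, and that given $a$, the rough path $\eta$ has the law of $Q_a\xi_a$.

\emph{Step 2.} For a real one-form $\alpha$ on $M$, the function $f=\exp(i\int_\gamma\alpha)$ is the inverse parallel transport of the connection $\dd+i\alpha$ on the trivial line bundle. By \eqref{FK} and \eqref{Ludewig}, $\MM_\eps(f)\to\int_\Gamma f\,\dd\omega$. By \eqref{Reduction} with $m=0$, the same limit equals $\int f(sa)\,\dd\nu$. These functions span an algebra that contains the constants and is closed under conjugation. It separates the points of $\Gamma$, because distinct minimizing geodesics from $x$ to $y$ have distinct images. By the Stone--Weierstrass theorem, $a$ is distributed according to $\omega$.

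\emph{Step 3.} Let $h\in\HH_0\otimes\R^n$ be smooth, and write $h(\eta)=-\int_0^1\langle h'',\eta\rangle\dd s$. Then $X^hS/\eps=h(\beta/\eps)$. For $\chi\in C_c^\infty(\R^n)$ and $\lambda\in\R$, apply \eqref{Dy} to $Y=\chi(v)e^{i\lambda X^hS/\eps}X^h$ and multiply by $\eps$. This gives
\[
\MM_\eps\big(\chi(v)\,h(\beta/\eps)\,e^{i\lambda h(\beta/\eps)}\big)=i\lambda\,\MM_\eps\big(\chi(v)\,(X^hX^hS)\,e^{i\lambda h(\beta/\eps)}\big)+O(\eps).
\]
The function $X^hX^hS$ lies in $\A$ and equals $(Q_ah,h)_{H^1}$ on $\Gamma$. We pass to the limit, using Lemma~\ref{LemSymbol}(b) with $m=0$. It follows that the conditional characteristic function $\psi(\lambda)$ of $h(\eta)$ given $a$ satisfies $\psi'(\lambda)=-\lambda(Q_ah,h)_{H^1}\psi(\lambda)$. So given $a$, the path underlying $\eta$ is centered Gaussian with covariance $Q_a$. The path underlying $Q_a\xi_a$ has covariance $Q_a(Q_a+\Pi)^{-1}Q_a=Q_a$ as well.

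\emph{Step 4.} It remains to compare the second levels. Along a subsequence, the triples $(\pi(v),B,g)$ converge in law. In the limit, the law of $B$ is dominated by a multiple of the law of lifted Brownian motion, and $g\in W^{1,3/2}$. Hence $\eta$ and $Q_a\xi_a$ are both translates, by paths of bounded variation, of rough paths whose laws are absolutely continuous with respect to the lifted Brownian motion or bridge. For the latter, the second level is almost surely the pointwise limit of the iterated integrals of the dyadic polygonal approximations. This property survives the translation, since the additional terms are Riemann--Stieltjes integrals. So for both $\eta$ and $Q_a\xi_a$, the second level is the same measurable function of the underlying path. Their laws on $\Omega$ therefore agree.
\end{proof}

\end{document}
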